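\documentclass[aps,prl,amsmath,amssymb,twocolumn,letterpaper]{revtex4}

\usepackage{tikz}

\begin{document}
\title{The Noise-Protected Single-Photon Router}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study single-photon routers built from $N$ artificial atoms whose transition frequencies drift independently, so that one atom alone misroutes a photon with probability up to $p$. We show that a square grid of single-atom routers, closed into antiresonant loops, has an error of at most $20N(2p)^{\sqrt N}$ whenever $p\le1/26$. Sixteen atoms thus turn a routing efficiency of 99\% into more than 99.9999\%, without postselection or knowledge of the detunings. We then prove that this scaling is optimal: every passive linear network has an error of at least $(cp)^{7\sqrt N}$, with $c$ a universal constant. For weak noise we find the exact cost. Errors of order $p^a$ and $p^b$ in the two settings require $ab$ atoms, and $ab$ atoms suffice. Reciprocal networks and networks without feedback can only reduce the error by a power of $N$. The results are theoretical and assume ideal wiring. The protection does not extend to irreversible loss, which we bound separately.
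\end{abstract}

\maketitle

A quantum network needs nodes that deliver each photon to a chosen destination \cite{Kimble}. A photon may cross many nodes and cannot be copied on the way, so the error per node must be very small. Hoi \textit{et al.} built such a node from one transmon in an open transmission line, switched by electromagnetically induced transparency (EIT) \cite{Hoi}. They reported an on-off ratio of 90\%, raised to 99\% in the published version, and identified dephasing by low-frequency noise as the limit on its efficiency. In this letter, we determine how far the error caused by slow noise can be reduced by using $N$ atoms. We construct a router whose error falls exponentially in $\sqrt N$, and we prove that no passive linear network has a better scaling.

Many routers have been demonstrated or proposed since then \cite{Pechal,Wang,Duda}, including designs with atomic mirrors \cite{Li} and with chiral chains of emitters \cite{Poudyal,Amgain}. Several remedies for imperfect elements are also known in linear optics. Self-configuration removes errors that stay fixed long enough to be measured \cite{Miller}. Composite interferometers cancel an error shared by all stages \cite{Bulmer}. Independent errors can be averaged over $N$ copies, which reduces their variance as $1/N$ after postselection \cite{Marshman}. Two lines of work are closest to ours. Moore and Shannon showed that a relay circuit of length $a$ and width $b$ needs $ab$ contacts, a number attained by their hammock networks \cite{Moore}. Their proof counts paths and cuts in the wiring diagram, and does not apply to waves, whose paths can cancel. In addition, chiral edge states are known to guide waves through disordered lattices \cite{Chalker,Pasek,Zhang}, and have recently been studied for routing \cite{Ablowitz,Yu}. Our grid is a Chalker-Coddington network \cite{Chalker} with the shape of a hammock, and its mechanism is this edge transport. What is new, to our knowledge, is a guarantee for every pattern of bounded detunings, together with matching limits for all networks.

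Our unit cell is the router of Ref.~\cite{Hoi} with a circulator on each side, which gives it two inputs and two outputs. For a single photon, the transmission and reflection coefficients are \cite{Abdumalikov}
\begin{equation}
t=1+r=1-\frac{\Gamma_{10}}{\Gamma_{10}-2i\delta+i\Omega_c^2/2\delta_2},
\label{t}
\end{equation}
where $\Gamma_{10}$ is the rate of emission into the line, $\Omega_c$ is the Rabi frequency of the control, and $\delta$ and $\delta_2$ are the one- and two-photon detunings. Only the symmetric combination of the inputs couples to the atom. It is multiplied by $z=r+t$, whose nominal value is $z^0=-1$ with the control off (setting 1) and $z^0=+1$ with the control on (setting 2). For atom $j$ we write
\begin{equation}
z_j=z^0e^{i\theta_j}=z^0\,\frac{1+ix_j}{1-ix_j}.
\end{equation}
Equation (\ref{t}) gives $x_j=2\delta/\Gamma_{10}$ in setting 1 and $x_j=2\Gamma_{10}\delta_2/(\Omega_c^2-4\delta\delta_2)$ in setting 2, evaluated with the parameters of that atom. Slow flux and charge noise, fabrication spread and the detuning of the photon all enter through $\theta_j$. We assume only that $|\theta_j|\le\theta\le\pi/2$. One cell then misroutes with probability at most
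\begin{equation}
p=\sin^2(\theta/2)=\frac{x^2}{1+x^2},\qquad x=\tan(\theta/2).
\label{p}
\end{equation}

A general router connects $N$ atoms to any number of ports through a fixed, passive, linear network. At the photon frequency it is described by
\begin{equation}
\begin{pmatrix}\phi\\ \psi\end{pmatrix}=U\begin{pmatrix}\phi_{\rm in}\\ Z\psi\end{pmatrix},\qquad
U=\begin{pmatrix}A&C\\ B&D\end{pmatrix}.
\label{net}
\end{equation}
Here $\phi_{\rm in}$ is a unit amplitude in the input port, $\phi$ lists the outgoing amplitudes, $\psi_j$ is the wave incident on atom $j$, and $Z={\rm diag}(z_j)$. The unitary $U$ is arbitrary and may be tailored to $p$. It can contain beam splitters, circulators, feedback loops, and cavities that change the coupling of the atoms. Absorbers count as extra ports. We write $w$ for the part of $\phi$ outside the selected output, and define the error $\epsilon_s$ of setting $s$ as the maximum of $\|w\|^2$ over all allowed $\theta_j$. With $\epsilon=\max(\epsilon_1,\epsilon_2)$, each output receives at least $1-\epsilon$ of the signal when selected and at most $\epsilon$ otherwise.

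Two broad classes of design gain little from extra atoms. A network is reciprocal if $U=U^T$, apart from circulators on its external leads. It is feed-forward if it consists of fixed unitaries alternating with atoms, each atom acting once on one mode. Atoms side-coupled to ordinary lines are of the first kind, and cascaded or parallel Mach-Zehnder switches are of the second. We find (see Supplementary, where all results are proved)
\begin{equation}
\epsilon_{\rm recip}\ge\frac{p^2}{(2\pi N)^4},\qquad
\epsilon_{\rm feed}\ge\frac{p}{(2N+2)^2}.
\label{nogo}
\end{equation}
To beat a power law, a router therefore needs both nonreciprocity and feedback.

\begin{figure}
\begin{tikzpicture}[scale=1.25,>=stealth]
\fill[gray!30] (2,1) rectangle (3,2);
\fill[gray!30] (1,2) rectangle (2,3);
\fill[gray!30] (1,1) to[bend right=80] (2,1) -- cycle;
\fill[gray!30] (3,3) to[bend right=80] (2,3) -- cycle;
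\foreach \m in {1,2,3}{\foreach \n in {1,2,3}{
\node[circle,fill,inner sep=2pt] (c\m\n) at (\m,\n) {};}}
\foreach \f/\g in {21/11,21/31,12/22,32/22,23/13,23/33,11/12,13/12,22/21,22/23,31/32,33/32}{\draw[->] (c\f) -- (c\g);}
\draw[->] (c11) to[bend right=80] (c21);
\draw[->] (c33) to[bend right=80] (c23);
\draw[->] (c12) to[bend left=80] (c13);
\draw[->] (c32) to[bend left=80] (c31);
\draw[->] (0.4,1) node[left] {input} -- (c11);
\draw[->] (3.6,3) node[right] {vacuum} -- (c33);
\draw[->] (c13) -- (1,3.6) node[above] {output 1};
\draw[->] (c31) -- (3,0.4) node[below] {output 2};
\end{tikzpicture}
\caption{The $3\times3$ grid. Each dot is an atom between two circulators, and each arrow is a one-way link. With the control off, the photon turns left at every cell and reaches output 1. With the control on, it turns right and reaches output 2. The round-trip phase of every closed face is $\pi$.}
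\end{figure}

Our router is shown in Fig.~1. We place cells at the points $(m,n)$ with $1\le m\le a$ and $1\le n\le b$. We shade the unit square centered at $(m+\frac12,n+\frac12)$ when $m+n$ is odd, and direct every link so that it has a shaded square on its left. Each cell is wired so that reflection is a left turn and transmission is a right turn. The outward legs of neighboring boundary cells are joined around the shaded squares at the top and bottom, and around the white squares at the sides. (The same layout appears in the Majorana description of the surface code \cite{Bravyi}.) Four legs remain. They are the input at $(1,1)$, output 1 at $(1,b)$, output 2 at $(a,1)$ and an unused input at $(a,b)$.

With the control off, the links form one open path up the left side, another down the right side, and a closed loop around every shaded face. With the control on, the open paths run along the bottom and top, and the loops surround the white faces. We choose the link phases so that every loop has a round-trip factor of $-1$. This is possible because the phases around the faces of a planar graph are independent. A photon can now reach the wrong output only by being misrouted in every column, or in every row, and the antiresonance keeps stray amplitude from building up in between. Hence $\epsilon_1=O(p^a)$ and $\epsilon_2=O(p^b)$.

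The protection survives at a fixed noise level, however large the grid. For $a=b=d$ and $x\le1/5$, we obtain
\begin{equation}
\sqrt\epsilon\le\frac{C_d\,d\,\rho^{\,d}}{1-\kappa},\qquad
\kappa=\frac{(2+\sqrt2)\,x^2}{[1-(1+\sqrt2)x]^2}.
\label{grid}
\end{equation}
Here $\rho\approx x$ is the smaller root of $x(\rho^{-1}+1+\rho)=1$, and $C_d$ is $(1+\rho)^2$ for even $d$ and $2(1+\rho^2)$ for odd $d$. The quantities $\kappa$, $C_d$ and $\rho^2/p$ increase with $x$, and at $x=1/5$ they are below $0.511$, $2.15$ and $2$. With $N=d^2$, it follows that
\begin{equation}
\epsilon\le20N(2p)^{\sqrt N}\qquad(p\le1/26).
\label{upper}
\end{equation}

As an example, take $\Gamma_{10}/2\pi=100$ MHz and $\Omega_c/2\pi=200$ MHz. Allow each atom any detunings with $|\delta|/2\pi\le5$ MHz and $|\delta_2|/2\pi\le19$ MHz. Then $x=0.1$, and one atom routes with an efficiency of 99\%. Equation (\ref{grid}) guarantees errors below $1.2\times10^{-3}$, $7.2\times10^{-7}$ and $2.6\times10^{-10}$ with 4, 16 and 36 atoms. By Eq.~(\ref{nogo}), a feed-forward router would need more than 3000 atoms to match the last figure.

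We might hope to save atoms by using interference or nonplanar wiring. However, if any fixed network of the form (\ref{net}) has $\epsilon_1=O(p^a)$ and $\epsilon_2=O(p^b)$ as $p\to0$, with $a$ and $b$ positive integers, then
\begin{equation}
N\ge ab.
\label{order}
\end{equation}
The grid thus uses exactly the minimum number of atoms. The proof sorts the atoms into layers according to the order at which the photon first reaches them. Each layer of one setting must share an atom with each layer of the other.

A quantitative form of this argument applies at every noise level, and to networks optimized for that level. For every $U$, every $N$ and every $p\le1/2$,
\begin{equation}
\epsilon\ge(cp)^{7\sqrt N},\qquad
\epsilon\ge(c_Np)^{\sqrt{2N}},
\label{lower}
\end{equation}
where $c$ is a universal constant and $1/c_N$ is a polynomial in $N$. We have not optimized the constants, and our proof gives $c=10^{-48}$. Both bounds hold even for the mean error under independent, uniformly distributed $\theta_j$. We can combine Eqs.~(\ref{upper}) and (\ref{lower}), using a single atom for $N<64$ and $d=\lfloor\sqrt N\rfloor$ otherwise. The smallest error possible with $N$ atoms then obeys
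\begin{equation}
\ln(1/\epsilon_{\rm opt})=\Theta\big(\sqrt N\,\ln(1/p)\big),
\end{equation}
uniformly in $N$ and in $p\le1/26$.

The cost in speed is small. When link delays are negligible, the photon detuning is just part of $x_j$, so Eq.~(\ref{grid}) holds over a band that does not shrink with $d$. At the nominal point, the group delay is $2d/\Gamma_{10}$ with the control off and $2d\Gamma_{10}/\Omega_c^2$ with it on. It grows only as $\ln(1/\epsilon)$ and is at most 13 ns for the 16 atoms above. The noise also need not be strictly static. If the noise amplitude, its rate of variation and the photon bandwidth are all of order $\sigma$, the error of the grid is $O(\sigma^{2d})$ as $\sigma\to0$. Finally, $M-1$ separately controlled grids can be cascaded as in Ref.~\cite{Hoi}, giving $M$ outputs with an error of at most $(M-1)\epsilon$.

Irreversible processes are not corrected. White dephasing $\Gamma_\phi$ and decoherence $\gamma_{20}$ of the 0-2 transition enter Eq.~(\ref{t}) through $\delta\to\delta+i\Gamma_\phi$ and $\delta_2\to\delta_2+i\gamma_{20}$. A cell then removes a fraction $\lambda_j=(1-|z_j|^2)/2$ of the coherent signal. For complex $x_j$ with $|x_j|\le x\le1/5$, Eq.~(\ref{grid}) still bounds the coherent crosstalk. If $\lambda_j\le\lambda$ and every incoherent photon is counted as lost, the total error satisfies
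\begin{equation}
\epsilon_{\rm tot}\le20d^2(2p)^d+9\lambda d,
\label{loss}
\end{equation}
with $p=x^2/(1+x^2)$. A floor of order $\lambda$ is unavoidable, in line with known limits on lossy switches \cite{Zanotto,Nadarloo}. The grid comes within a factor $O(\ln\lambda^{-1})$ of this floor using $O(\ln^2\lambda^{-1})$ atoms, so it is useful when $\lambda d\ll p$. For a transmon, this requires filtering the radiative decay of the second excited state. We have also assumed ideal circulators and links, whose loss and leakage would have to lie below the target error. The overall phase of the routed photon is not protected, although a phase common to both bins leaves a time-bin qubit unchanged.

In conclusion, we have shown that a grid of single-atom routers suppresses the error from slow noise exponentially in $\sqrt N$. This scaling is optimal among all passive linear networks, and for a given order of protection the grid has the fewest atoms possible. Four atoms already cancel the leading error, which makes the $2\times2$ grid a natural first experiment.

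\section*{Supplementary}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\textit{1. Network identities.} Let all $|z_j|=1$. We call $Z$ regular if $Q=\det(1-DZ)\ne0$. Since $Q$ is a polynomial that equals 1 at $Z=0$, almost every $Z$ is regular. Equation (\ref{net}) can be solved for any $Z$. Indeed, $(DZ)^\dagger\eta=\eta$ implies $\|D^\dagger\eta\|=\|\eta\|$ and hence $B^\dagger\eta=0$, so $B\phi_{\rm in}$ lies in the range of $1-DZ$. Every solution has $\|\phi\|=\|\phi_{\rm in}\|$, so the output is unique. By the same argument, terminating only some of the atoms leaves a unitary network.

If we terminate all atoms except $j$, then $\psi_j=\beta+\gamma z_j\psi_j$ with $|\beta|^2+|\gamma|^2\le1$. Integration around the unit circle gives the sum rule
\begin{equation}
\int_0^{2\pi}|\psi_j|^2\,d\theta_j\le2\pi.
\label{sum}
\end{equation}

Now fix a regular $Z$, with fields $\psi$, $\phi$ and $w$. Let $\bar Z$ be any other configuration, with barred fields, and put $\xi_j=(\bar z_j/z_j-1)\bar\psi_j$. Equation (\ref{net}) becomes
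\begin{equation}
\bar\psi=\psi+G\xi,\qquad\bar\phi=\phi+V\xi,
\end{equation}
where $G=R-1$, $V=CZR$ and $R=(1-DZ)^{-1}$. Let $V^\perp$ be $V$ without the row of the selected output, and let $V_j^\perp$ be its $j$th column. Then
\begin{equation}
\frac{\partial\psi_k}{\partial\theta_j}=iG_{kj}\psi_j,\qquad
\frac{\partial w}{\partial\theta_j}=iV_j^\perp\psi_j.
\label{der}
\end{equation}
Unitarity gives $V^\dagger V=R^\dagger R-G^\dagger G=1+G+G^\dagger$. We split $\xi=\xi_I+\xi_F$ over two disjoint sets of atoms, and find
\[
\|V\xi_F\|^2=\|\xi_F\|^2+2{\rm Re}\langle\xi_F,\bar\psi-\psi-G\xi_I\rangle.
\]
Since $|\bar\psi_j+\xi_j|=|\bar\psi_j|$, we have $\|\xi_F\|^2+2{\rm Re}\langle\xi_F,\bar\psi\rangle=0$. This leaves our main tool,
\begin{equation}
\|\bar w\|\le\|w\|+\|V^\perp\xi_I\|+\sqrt{2|\langle\xi_F,\psi+G\xi_I\rangle|}.
\label{cut}
\end{equation}
Below, unprimed quantities refer to setting 1 and output 1, and primed ones to setting 2 and output 2. Because $|\bar\phi_1|^2+|\bar\phi_2|^2\le1$, every $\bar Z$ satisfies
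\begin{equation}
\|\bar w\|+\|\bar w'\|\ge1.
\label{one}
\end{equation}

\textit{2. The grid, Eqs.~(\ref{grid}) and (\ref{loss}).} We treat setting 1. Setting 2 follows by exchanging rows and columns. In this part $x_j$ may be complex, with $|x_j|\le x$ and $|z_j|\le1$.

A cell with incoming amplitudes $\alpha_1,\alpha_2$ has $\psi_j=(\alpha_1+\alpha_2)/\sqrt2$. It acts as an ideal cell in which $\xi_j/\sqrt2$ is added to each input, where $\xi_j=(z_j/z^0-1)\psi_j$. In terms of $\chi=\psi+\xi/2$, this reads $\xi_j=2ix_j\chi_j$. On a loop, let $W$ be the unitary shift from each cell to the next, including the phases. The incoming amplitudes on that loop obey $\alpha=W(\alpha+\xi/\sqrt2)$. The loop therefore contributes $H\xi/4$ to $\chi$, with $H=(1+W)(1-W)^{-1}$. A loop has either four cells, with $W^4=-1$ and $H=W+W^2+W^3$, or two cells, with $W^2=-1$ and $H=W$. In both cases $H$ has zero diagonal, its other entries have modulus one, and
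\[
\|H\|\le1+\sqrt2,\qquad\|(1-W)^{-1}\|^2\le1+1/\sqrt2.
\]

Each loop involves two adjacent columns, and each open path involves one. Eliminating the links thus gives
\begin{equation}
\chi=u+\mathcal G\xi,\qquad w=v^T\xi,
\label{lin}
\end{equation}
where $u$ is supported on the first column, $v$ is supported on the last, and $\mathcal G$ connects only equal or adjacent columns. Every term in the expansion of $w$ contains at least $a$ factors $x_j$, which proves $\epsilon_1=O(p^a)$.

Now let $a=b=d\ge2$ and $x\le1/5$. We first exclude resonances along the edges. Let $g_j$ be the amplitude arriving at cell $j$ along an open path, with $g_j=0$ in the inner columns. Then $\chi=g/\sqrt2+K\xi/4$, where $K$ is the sum of the loop matrices $H$ and the projector on the two outer columns. Each atom belongs to two of these blocks, so $\|K\|\le2(1+\sqrt2)$ and
\[
\|\xi\|\le\frac{\sqrt2\,x\,\|g\|}{1-(1+\sqrt2)x}.
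\]
The power summed over all loop links is therefore at most $(1+1/\sqrt2)\|\xi\|^2\le\kappa\|g\|^2$.

We next use a weighted power balance, in the spirit of a positive-commutator estimate \cite{Mourre}. Give cell $(m,n)$ the weight
\[
\mu=-\frac{2}{d-1}\Big(m-\frac{d+1}{2}\Big)\Big(n-\frac{d+1}{2}\Big).
\]
It increases by 1 along every internal link of both open paths, and changes by at most 1 along any other link. Multiply the power balance of each cell by its weight and sum over cells. The emitted and absorbed powers add up to 1 and $|\mu|\le(d-1)/2$, so the link powers $P_l$ satisfy $\sum_lP_l\,\Delta\mu_l\le d-1$. The open paths contribute $\|g\|^2-1$ to this sum and the loops at least $-\kappa\|g\|^2$. Hence
\begin{equation}
\|g\|^2\le d/(1-\kappa).
\label{edge}
\end{equation}
With no input, the same estimates force all amplitudes to vanish, so the solution exists and is unique.

Let $\nu_k$ be the norm of $\xi$ on column $k$. Let $\nu_0$ and $\nu_{d+1}$ be $\sqrt2$ times the norms of $g$ on the left and right paths, so that $\nu_0^2+\nu_{d+1}^2\le E^2\equiv2d/(1-\kappa)$. The loops between two given columns are disjoint. Every column block of $K$ therefore has norm at most 2, and
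\[
\nu_k\le x(\nu_{k-1}+\nu_k+\nu_{k+1}),\qquad1\le k\le d.
\]
It follows that
\begin{equation}
\nu_k\le\rho^k\nu_0+\rho^{d+1-k}\nu_{d+1}.
\label{decay}
\end{equation}
Indeed, the right side solves the recursion with equality. If the largest excess of $\nu_k$ over it were positive, it would be at most $3x<1$ times itself.

Consider also the grid with all links reversed, driven from output 2. Up to an overall sign, its fields obey $\tilde\chi=v+\mathcal G^T\tilde\xi$ and $\tilde\xi_j=2ix_j\tilde\chi_j$. They satisfy the same bounds, with the weight $-\mu$. Let $I$ contain the columns up to $k$, where $1\le k<d$, and let $F$ contain the rest. Summing $\tilde\xi_j\chi_j=\xi_j\tilde\chi_j$ over $F$ gives $w=\tilde\xi_F^T\mathcal G\xi_I-\tilde\xi_I^T\mathcal G\xi_F$. The off-diagonal blocks of $\mathcal G$ are those of $K/4$, so
\begin{equation}
|w|\le\tfrac12(\nu_k\tilde\nu_{k+1}+\nu_{k+1}\tilde\nu_k).
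\label{flux}
\end{equation}
For $d=2k$, Eq.~(\ref{decay}) bounds the length of the vector $(\nu_k,\nu_{k+1})$ by $\rho^k(1+\rho)E$. Thus $|w|\le\frac12(1+\rho)^2\rho^dE^2$. For $d=2k+1$, we average Eq.~(\ref{flux}) over the cuts $k$ and $k+1$. Using $\nu_{k+1}\le\sqrt2\rho^{k+1}E$ and $\nu_k+\nu_{k+2}\le\sqrt2\rho^k(1+\rho^2)E$, we get $|w|\le(1+\rho^2)\rho^dE^2$. This proves Eq.~(\ref{grid}).

The lost power is $\sum_j2\lambda_j|\psi_j|^2$, and $\|\psi\|\le(1/\sqrt2+\sqrt\kappa)\|g\|$. By Eq.~(\ref{edge}), the loss is at most $\lambda d(1+\sqrt{2\kappa})^2/(1-\kappa)\le9\lambda d$, which proves Eq.~(\ref{loss}).

\textit{3. The number of atoms, Eq.~(\ref{order}).} Suppose first that both nominal configurations are regular. Near setting 1 the fields are analytic in the $\theta_j$, and $w$ vanishes to order at least $a$. Let $o_j\in\{0,1,\dots,\infty\}$ be the order to which $\psi_j$ vanishes. By Eq.~(\ref{der}), $G_{lj}\ne0$ at the nominal point implies $o_l\le o_j+1$, and $V_j^\perp\ne0$ implies $a\le o_j+1$.

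For $0\le k<a$, define the layer $L_k=\{j:o_j=k\}$, and put $I=\{j:o_j<k\}$ and $F=\{j:o_j>k\}$. At the nominal point we have $w=0$ and $\psi_F=0$. Moreover, $G_{lj}=0$ and $V_j^\perp=0$ for $j\in I$ and $l\in F$. If $\bar Z$ agrees with setting 1 on $L_k$, then $\xi=\xi_I+\xi_F$, and Eq.~(\ref{cut}) gives $\bar w=0$ whatever the other atoms do.

Setting 2 likewise has $b$ layers $L_l'$. If some $L_k$ and $L_l'$ were disjoint, we could choose $\bar Z$ to agree with setting 1 on $L_k$ and with setting 2 on $L_l'$. This contradicts Eq.~(\ref{one}). The $ab$ sets $L_k\cap L_l'$ are therefore nonempty and mutually disjoint, so $N\ge ab$.

A nominal configuration that is not regular can be replaced by one that is. Put $y_j=z_j/z^0-1$. Both $Q$ and the components of $Qw$ are determinants in which $z_j$ occurs in one column only, so they are affine in each $y_j$. Let $\prod_{j\in J}y_j$ be a monomial of lowest degree in $Q$. Then $Qw=O(\theta^{|J|+a})$, so every monomial of $Qw$ contains at least $a$ variables outside $J$. Move to the point with $y_j=-2$ on $J$ and $y_j=0$ elsewhere. There $Q\ne0$, and $w$ still vanishes to order $a$. The argument above uses no other property of the nominal points, which completes the proof.

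\textit{4. Finite noise, Eq.~(\ref{lower}).} Draw $Z$ and $Z'$ independently from the two settings, with all $\theta_j$ independent and uniform on $[-\theta,\theta]$. Let $\epsilon_{\rm av}\le\epsilon$ be the larger of the two mean errors, and define $L$ by $e^{-L}=8\sqrt{\epsilon_{\rm av}}$. We may assume $e^{-L}\le1/4$, since otherwise the claims are trivial. By Markov's inequality, the event
\begin{equation}
\|w\|\le e^{-L},\qquad\|w'\|\le e^{-L}
\label{good}
\end{equation}
has probability at least $(63/64)^2>0.96$. Atoms with $\psi_j\equiv0$ as a function of $Z$ do not contribute to $\xi$, and we ignore them. Neither $w$ nor $w'$ vanishes identically, since the other setting would then always fail. The fields in the denominators below are thus nonzero almost surely.

The orders $o_j$ are now replaced by the heights $h_j=-\ln(\sqrt\theta\,|\psi_j|)$, and similarly $h_j'$. For a point $(\ell,\ell')$ in the square $[0,L]^2$, define
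\begin{gather*}
m_j=e^{-|h_j-\ell|},\quad m_j'=e^{-|h_j'-\ell'|},\quad q_j=\sqrt{m_jm_j'/\theta},\\
\Lambda_{kj}=\theta\frac{|G_{kj}\psi_j|}{|\psi_k|},\qquad
\Lambda_{0j}=\theta\frac{\|V_j^\perp\psi_j\|}{\|w\|},\\
T=\sum_{j\ge1}q_j\Big(1+\Lambda_{0j}+\sum_{k\ge1}\Lambda_{kj}q_k\Big).
\end{gather*}
We define $T'$ with the same $q_j$ and the $\Lambda'$ of setting 2. We claim that whenever Eq.~(\ref{good}) holds,
\begin{equation}
\max(T,T')>1/500\quad\text{on all of }[0,L]^2.
\label{cover}
\end{equation}

To see this, take $I=\{j:h_j\le\ell\}$, let $F$ be its complement, and put $\eta_j=|\xi_j|m_j/\sqrt\theta$. Since $\|w\|\le e^{-\ell}\le1$, we have for $j\in I$ and $k\in F$
\begin{gather*}
\|V_j^\perp\xi_j\|\le\Lambda_{0j}\eta_j,\qquad|\xi_k\psi_k|\le\eta_k,\\
|\xi_kG_{kj}\xi_j|=\Lambda_{kj}\eta_k\eta_j.
\end{gather*}
We now choose the $\bar z_j$ independently at random. If $\tau=m_j'/m_j\le1$, we take $\bar z_j$ uniform on the arc of half-length $\tau$ around $z_j$. Otherwise we exchange the roles of the two settings. In the first case, Eq.~(\ref{sum}) bounds the mean of $|\bar\psi_j|^2$ by $\pi/\tau$, while $|\xi_j|\le\tau|\bar\psi_j|$ and $|\xi_j'|\le2|\bar\psi_j|$. In either case, the means of $\eta_j^2$ and $\eta_j'^2$ are at most $4\pi q_j^2$. By Eq.~(\ref{cut}) and the Cauchy-Schwarz inequality, the mean of $\|\bar w\|$ is at most $1/4+\sqrt{4\pi}\,T+\sqrt{8\pi T}$. This is below $1/2$ if $T\le1/500$. The same holds for $\bar w'$ and $T'$, so Eq.~(\ref{one}) implies Eq.~(\ref{cover}).

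Each $q_j$ decays exponentially away from the point $(h_j,h_j')$, so Eq.~(\ref{cover}) forces the $N$ atoms to cover the square. To control the occasional large $\Lambda_{kj}$, we use fractional moments, as in localization theory \cite{Aizenman}. For $0<s\le1/10$, put
\[
\Phi=\sum_kq_k^s,\qquad
\Xi_j=1+\Lambda_{0j}^s+\frac1\Phi\sum_{k\ge1}\Lambda_{kj}^sq_k^s.
\]
If $\Phi\le1$, then $\sum_jq_j^s\Xi_j\ge T^s$. If $\Phi>1$, this sum exceeds 1. Equation (\ref{cover}) therefore gives
\begin{equation}
\sum_jq_j^s(\Xi_j+\Xi_j')\ge500^{-s}.
\label{frac}
\end{equation}

We average the $j$th term over $\theta_j$ alone. For a complex number $\zeta$, let $X_\zeta=1+2\theta/|z_j-\zeta|$, with $X_\infty=1$. Then $|z_j-\zeta|$ is within a factor $X_\zeta$ of its maximum over the allowed arc. If $\theta_*$ labels the point of the arc nearest to $\zeta$, the triangle inequality gives $|z_j-\zeta|\ge|\theta_j-\theta_*|/\pi$. Hence $X_\zeta\le9\theta/|\theta_j-\theta_*|$ and $\langle X_\zeta^{1/2}\rangle\le6$.

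The fields $\psi_k$ and $w$ are ratios of affine functions of $z_j$ with a common denominator. Let $\zeta$ be the zero of the denominator and $\zeta_k$ the zero of the numerator of $\psi_k$. Let $\zeta_0$ be the point where the numerator of $w$ has its smallest norm. For a constant function we take the point to be $\infty$. With $Y_k=X_{\zeta_k}X_\zeta$, Eq.~(\ref{der}) gives
\[
\Lambda_{kj}\le\frac{\theta}{|z_j-\zeta_k|}+\frac{\theta}{|z_j-\zeta|}\le Y_k\qquad(k\ge0).
\]
Also $\langle Y_k^{1/4}\rangle\le6$. By H\"older's inequality, any product of positive powers of the $Y$'s with total exponent $f\le1/4$ has mean at most $6^{4f}$.

Each $q_k$ lies within a factor $Y_k^{1/2}$ of a number $\hat q_k$ that does not depend on $\theta_j$. With $\hat\Phi=\sum_k\hat q_k^s$ and $\pi_k=\hat q_k^s/\hat\Phi$, convexity gives $\hat\Phi/\Phi\le\sum_i\pi_iY_i^{s/2}$. Thus
\[
q_j^s\Xi_j\le\hat q_j^sY_j^{s/2}\Big(1+Y_0^s+\sum_{k,i}\pi_k\pi_iY_k^{3s/2}Y_i^{s/2}\Big).
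\]
The total exponents are at most $5s/2\le1/4$, and $\langle q_j^s\rangle\ge\hat q_j^s/\langle Y_j^{s/2}\rangle\ge6^{-2s}\hat q_j^s$. We conclude that
\begin{equation}
\langle q_j^s\Xi_j\rangle\le3\cdot6^{12s}\langle q_j^s\rangle.
\end{equation}
The same holds for $\Xi_j'$ on averaging over $\theta_j'$.

We now average Eq.~(\ref{frac}) over $Z$ and $Z'$ and integrate over the square. Since $\int q_j^s\,d\ell\,d\ell'\le16\,\theta^{-s/2}/s^2$, we get
\[
0.96\,L^2\le96N\,\frac{e^{sS}}{s^2},\qquad S=\ln\frac{500\cdot6^{12}}{\sqrt\theta}>27.
\]
The choice $s=2/S$ gives $L\le5e\sqrt N\,S<13.6\sqrt N\,S$. Since $\theta^2\ge4p$, we have $e^{-4S}\ge10^{-48}p$. Therefore $64\epsilon_{\rm av}=e^{-2L}\ge(10^{-48}p)^{6.8\sqrt N}$, which implies the first bound in Eq.~(\ref{lower}).

For the second bound, note that the $\Lambda$ and $\Lambda'$ number at most $4N^2$, and each has $\langle\Lambda^{1/4}\rangle\le6$. With probability at least $1/2$, none exceeds $\Lambda_*=(48N^2)^4$. Choose $Z$ and $Z'$ for which this and Eq.~(\ref{good}) both hold. Then Eq.~(\ref{cover}) implies $\max_jq_j\ge q_*\equiv1/(1500N^2\Lambda_*)$. The square is thus covered by the $N$ diamonds
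\[
|h_j-\ell|+|h_j'-\ell'|\le-\ln(\theta q_*^2).
\]
Comparing areas gives $L^2\le2N\ln^2(\theta q_*^2)$, and the bound follows with $c_N=q_*^4/16$.

\textit{5. Restricted networks, Eq.~(\ref{nogo}).} For any configurations of the two settings, unitarity of $U$ gives $1-\langle\phi',\phi\rangle=\langle\psi',\psi\rangle-\langle Z'\psi',Z\psi\rangle$. Since $|\langle\phi',\phi\rangle|\le2\sqrt\epsilon$,
\begin{equation}
1-2\sqrt\epsilon\le2\|\psi\|\,\|\psi'\|.
\label{dwell}
\end{equation}
This also holds for lossy atoms. If all $\lambda_j\ge\lambda$ in both settings, it gives the floor $\epsilon_{\rm tot}\ge\lambda(1-2\sqrt{\epsilon_{\rm tot}})$ mentioned in the text.

In a reciprocal network, at least one output, say output 2, is not the input line. In setting 2, the amplitude $\phi_0'$ returned to the input line then has $|\phi_0'|\le\sqrt\epsilon$. From $U=U^T$ we get $V^T=ZRB$, and hence $|\partial\phi_0'/\partial\theta_j'|=|\psi_j'|^2$. As $\theta_j'$ varies, $\phi_0'$ traces a circular arc inside a disk of radius $\sqrt\epsilon$. Such an arc is convex and has length at most $2\pi\sqrt\epsilon$. The uniform average of $|\psi_j'|^2$ is therefore at most $\pi\sqrt\epsilon/\theta$. By Eq.~(\ref{sum}), that of $|\psi_j|^2$ is at most $\pi/\theta$. We may assume $\sqrt\epsilon\le1/4$. Squaring and averaging Eq.~(\ref{dwell}) then gives $\sqrt\epsilon\ge(\theta/4\pi N)^2\ge p/(2\pi N)^2$.

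For a feed-forward network we use a hybrid argument \cite{Bennett}, with the trace distance $(1-|\langle\phi,\bar\phi\rangle|^2)^{1/2}$ between outputs. Let $P_j=|\psi_j|^2$ in nominal setting 1. Changing the phase of atom $j$ by $\varphi$ moves the output by $2\sqrt{P_j(1-P_j)}\,|\sin(\varphi/2)|$, whatever the later atoms do. Taking $\varphi=\theta$, with all other atoms nominal, shows that $\sqrt{P_j(1-P_j)}\le\sqrt{\epsilon/p}$. Now switch the atoms to setting 2 one at a time, from last to first. Each step moves the output by at most $2\sqrt{\epsilon/p}$, and the total distance is at least $1-2\sqrt\epsilon$. Hence $1\le(2N+2)\sqrt{\epsilon/p}$.

\textit{6. Time-dependent noise.} For the lossless grid with negligible link delays, the excited-state amplitudes obey
\[
\dot{\mathbf c}=-[\mathcal M+i\sigma\Delta(\sigma t)]\mathbf c+\sqrt\sigma f(\sigma t)\,\mathbf b.
\]
The second excited states are included when the control is on. The envelope $f$ is smooth and rapidly decaying. The noise $\Delta$ is Hermitian, acts within each atom, and is bounded together with its derivatives. The constant matrix $\mathcal M$ describes the nominal grid, and is invertible because that grid has no source-free solution. A constant force on one atom radiates only into the two loops or paths through its cell. In setting 1, $\mathcal M^{-1}$ therefore connects only equal or adjacent columns, and only a force on the last column reaches output 2.

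Consider the trial solution $\sqrt\sigma\sum_{n=0}^d\sigma^n\mathbf c_n(\sigma t)$, with $\mathbf c_0=\mathcal M^{-1}\mathbf bf$ and $\mathbf c_{n+1}=-\mathcal M^{-1}(\dot{\mathbf c}_n+i\Delta\mathbf c_n)$. By induction, $\mathbf c_n$ is supported on the first $n+1$ columns. Only the term $n=d$ reaches output 2, where it has norm $O(\sigma^d)$. The trial solution leaves a residual force whose norm has time integral $O(\sigma^{d+1/2})$. An excitation cannot radiate more than its own norm, so by Duhamel's formula this integral bounds the correction to the outgoing wave packet. The error probability is thus $O(\sigma^{2d})$. Setting 2 follows with rows in place of columns.

\end{document}
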